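\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\ch}{\mathfrak h}
\newcommand{\ck}{\mathfrak k}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\lf}{\mathrm l}
\newcommand{\rg}{\mathrm r}
\newcommand{\p}{\partial}
\newcommand{\tint}{\tau^{V,\mathrm{int}}}
\newcommand{\gint}{\gamma^{\mathrm{int}}_\infty}
\newcommand{\omvac}{\omega^{V}_{0,\mathrm{vac}}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
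\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}
\title[A short proof of the Hawking effect for interacting fermions]
{A short proof of the Hawking effect\\ for a toy model of interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouvier and G\'erard established the Hawking effect for self-interacting Dirac
fermions outside a collapsing star in $1+1$ dimensions. They treated infalling
observables, static observables, and an interaction which follows the star
boundary. We give a short proof of their three theorems, including the theorem
of Bachelot on free fields on which they rest. The thermal state is obtained by
following the solution along one reflected light ray and rescaling. The
self-interaction is controlled by finite propagation speed. The proof covers
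every even local interaction and every initial state in the folium of the vacuum.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Introduction}
Hawking \cite{Ha} predicted that gravitational collapse turns the vacuum into a
state which contains thermal radiation at late times. For linear fields this was
proved by Bachelot \cite{Ba0,Ba1}, and in further settings by Melnyk \cite{Me},
H\"afner \cite{H} and Drouot \cite{Dr}. Fredenhagen and Haag \cite{FH} traced the
effect to the short distance behavior of the initial state; see \cite{Al,GMS} for
recent developments of their method, also for linear fields.

Bouvier and G\'erard \cite{BG} proved the Hawking effect for a model with a
self-interaction, and we know of no other proof for this model. They import from
\cite{Ba1} the thermal limit of the free two-point function, which is the analytic
core of the problem, and from Daud\'e \cite{Da} the asymptotic velocity and strong
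minimal velocity estimates. They then control the interaction by time integrals
of commutators and by a chain of wave morphisms.

The proof given here needs none of these tools. Apart from the existence of the
linear evolution, it quotes only textbook results, chiefly Wick's theorem,
L\'evy's continuity theorem and, for static observables, the trace class theorem
of scattering theory.

\subsection{The model}
A two-component Dirac field lives in the region $x>z(t)$. The boundary of the star
approaches the light ray $x=-t$ at the rate $\e^{-2\kappa t}$, and the metric is
represented by a matrix potential $V$. The observables at time $t$ form a $\CAR$
algebra $\fA_t$. The free dynamics $\tau^V(s,t):\fA_t\to\fA_s$ is perturbed by an
even selfadjoint element $I$ localized in a bounded interval, which gives the
interacting dynamics $\tint(s,t)$. The interaction $(\psi^*(g)M\psi(g))^n$ of
\cite{BG} is of this type.

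\subsection{Results}
Let $\omega$ be the vacuum at time $0$, or any state in its folium, and let
$\alpha^t$ be the translation by $t$ to the left.

\subsubsection{Hawking effect I}
For $A$ localized in $x>0$, the expectation $\omega(\tint(0,t)\alpha^tA)$ converges
as $t\to+\infty$. On left moving observables the limit is thermal, at inverse
temperature $\beta=2\pi/\kappa$. This is Thm.~\ref{main1}, which contains
\cite[Thm.~5.6, Cor.~5.8]{BG}.

The proof has three steps. First, we integrate the Dirac equation along one light
ray reflected by the star. This gives the pointwise limit of the rescaled wave at
time $0$, and conservation of the norm turns it into an $L^2$ limit. Second, the
potential and the star are invisible at the scale of this wave, so the vacuum
can be replaced by the massless vacuum on the line. These two steps prove
Bachelot's theorem. Third, the wave meets the interaction only during a bounded
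time. The interaction therefore acts as conjugation by one fixed even unitary,
and this settles left and right moving observables together.

\subsubsection{Hawking effect II}
For static observables in the range of the wave morphism, Thm.~\ref{main2}
recovers \cite[Thm.~6.18]{BG}. It also shows that the limit does not depend on
$\omega$, which need be neither even nor stationary. The additional idea is that
a wave at distance $\delta\sigma$ from the origin evolves freely for a time
$\delta\sigma/2$. Errors then have to be summed only along a geometric sequence of
times, so any power decay is enough.

\subsubsection{Hawking effect III}
For an interaction which follows the star boundary during $[T-1,T]$,
Thm.~\ref{main3} recovers \cite[Thm.~7.7]{BG}. It is a direct consequence of the
free asymptotics.

\subsubsection{Origin of the arguments}
Ray tracing goes back to \cite{Ha}, and the logarithmic profile \eqref{defF} is
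familiar from \cite{Ba0,Ba1,Dr}. The scaling limit and the substitution in
Prop.~\ref{thermal} are the fermionic version of \cite{FH}. Lemma~\ref{ray} uses a
device from the theory of one dimensional nonlinear Dirac equations, see Delgado
\cite{De} and Candy \cite{Ca}. Discretized Cook arguments are known in
Haag--Ruelle theory, see Duell \cite{Du}. From \cite{BG} we keep the locality
properties of Lemma~\ref{local}, the support argument behind \eqref{inner}, the
factorization by Wick's theorem, and the splitting of the evolution near time
$t/2$ in case II. All these steps are proved below.

\subsection{Plan of the paper}
Sect.~\ref{s2} treats the classical equation. Sects.~\ref{s3} and \ref{s4}
introduce the free and the interacting quantum dynamics, with one lemma each. The
three theorems are proved in Sects.~\ref{s5}, \ref{s6} and \ref{s7}.
Appendix~\ref{app} contains the linear stationary scattering theory, which is used
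only in case II.

\subsection{Notations}
We set $\ch_X=L^2(X,\cc^2)$ for an interval $X$, $\ch_\infty=\ch_\rr$,
$\ch_+=\ch_{]0,+\infty[}$ and $f^t=f(\cdot+t)$. For $f=(f_1,f_2)$ we write
$f^\lf=(f_1,0)$ and $f^\rg=(0,f_2)$. The corresponding subspaces are
$\ch_\infty^{\lf/\rg}$ and $\ch_+^{\lf/\rg}$. Left and right always refer to
propagation \emph{backwards} in time. The symbols $o(\cdot)$, $O(\cdot)$ refer to
norms, and $\Ad R(A)=RAR^*$. Results of \cite{BG} are numbered as in the arXiv
version.

\section{Classical free dynamics}\label{s2}
\subsection{Notations and hypotheses}
The star boundary $z\in C^2(\rr)$ is constant for $t\le0$ and satisfies
$-1<\dot z\le0$. For some $a,\kappa>0$,
\begin{equation}\label{star}
z(t)=-t-a\e^{-2\kappa t}+\zeta(t),\qquad
|\zeta(t)|+|\dot\zeta(t)|=O(\e^{-4\kappa t}),\quad t\to+\infty.
\end{equation}
Thus $t+z(t)$ increases to $0$. In particular $z(t)<-t$ and $z(0)<0$. We set
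\[
\cM=\{(t,x):x>z(t)\},\qquad \ch_t=\ch_{]z(t),+\infty[},\qquad
\lambda=\Big(\frac{1+\dot z}{1-\dot z}\Big)^{1/2},\qquad \beta=\frac{2\pi}\kappa.
\]
Let $L=\mathrm{diag}(1,-1)$. The potential $V=V^*\in C^1(\rr,M_2(\cc))$ satisfies,
for some $\nu>0$,
\begin{equation}\label{pot}
V(x)=O(|x|^{-1-\nu})\ \text{ at }-\infty,\qquad
V(x)=m\Gamma+O(x^{-1-\nu})\ \text{ at }+\infty,
\end{equation}
where $m>0$ and $\Gamma$ is a selfadjoint involution anticommuting with $L$. This
is weaker than the decay assumed in \cite{BG}. The expression $\ii L\p_x-V$ defines
a selfadjoint operator $b^V_\infty$ on $\ch_\infty$. With the boundary condition
$f_1=f_2$ at $z(0)$, it defines a selfadjoint operator $b_0^V$ on $\ch_0$. For $V=0$
we write $b^0_\infty$.

\begin{remark}
In \cite{BG} it is also assumed that $z(0)=0$, so that the observables of cases I
and III are those over $\ch_+$. As we just saw, this normalization is not
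compatible with \eqref{star}. We keep \eqref{star} and the same observables. In
fact $f^t\in\ch_t$ for all large $t$ exactly when $f\in\ch_+$. The value $\dot z=-1$
is allowed in \cite{BG}. We exclude it only to guarantee the existence of the
unitary evolution below, since a null piece of boundary absorbs charge.
\end{remark}

\subsection{Classical free dynamics}
The field equation is
\begin{equation}\label{dirac}
\p_s\phi+L\p_x\phi+\ii V\phi=0\ \text{ in }\cM,\qquad
\phi_1=\lambda\phi_2\ \text{ on }\p\cM,\qquad \phi(t,\cdot)=f.
\end{equation}
For $f\in C_0^\infty(]z(t),+\infty[,\cc^2)$ the method of characteristics gives a
unique solution $\phi\in C^1(\overline\cM)$. The maps $f\mapsto\phi(s,\cdot)$ extend
to a strongly continuous unitary propagator $u^V(s,t):\ch_t\to\ch_s$, see
\cite{Ba1}. For $s,t\le0$ it equals $\e^{\ii(s-t)b_0^V}$. Without the star the
propagator is $u^V_\infty(s,t)=\e^{\ii(s-t)b^V_\infty}$.

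Both have \emph{finite propagation speed}: if $\supp f\subset[x_-,x_+]$, the
solution at time $s$ is supported in $[x_--|t-s|,x_++|t-s|]$. Moreover
$u^V(s,t)f=u^V_\infty(s,t)f$ as long as this cone has not met the star.

\begin{lemma}\label{ray}
Let $\phi$ be a solution as above. Let $(s,x(s))$, $s_0\le s\le s_1$, be a segment in
$\overline\cM$, with either $\dot x=1$, $j=1$ or $\dot x=-1$, $j=2$. Then
\[
\Big|\phi_j(s_0,x(s_0))-\e^{\ii\int_{s_0}^{s_1}V_{jj}(x(s))ds}\phi_j(s_1,x(s_1))\Big|
\le\|f\|\Big(\int_{s_0}^{s_1}|V(x(s))|^2ds\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $k$ be the other index. Since $\p_s|\phi|^2+\p_x(|\phi_1|^2-|\phi_2|^2)=0$, we have
\[
\frac d{ds}\int_{x(s)}^{+\infty}|\phi(s,x)|^2dx=-2\dot x\,|\phi_k(s,x(s))|^2 .
\]
Hence $\int_{s_0}^{s_1}|\phi_k(s,x(s))|^2ds\le\|f\|^2$. Along the segment,
\eqref{dirac} reads $\frac d{ds}\phi_j+\ii V_{jj}\phi_j=-\ii V_{jk}\phi_k$, with
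$V_{jj}$ real. We integrate this and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The reflected wave}
Let $\theta=\int_{-\infty}^0V_{22}\,dx$ and $\varepsilon_t=a\e^{-2\kappa t}$. We
define an isometry $\Lambda:\ch^\lf_\infty\to\ch^\rg_\infty$, unitary dilations $D_t$
and contractions $F_t:\ch_\infty^\lf\to\ch_0$ by
\begin{equation}\label{defF}
\begin{gathered}
(\Lambda h)_2(y)=\e^{\ii\theta}\,\one_{\{y<0\}}\,(\kappa|y|)^{-1/2}\,h_1(\kappa^{-1}\ln|y|),\\
D_t\varphi(x)=\varepsilon_t^{-1/2}\varphi(x/\varepsilon_t),\qquad
F_t=\one_{\{x>z(0)\}}D_t\Lambda .
\end{gathered}
\end{equation}
It is immediate from the definition that
\begin{equation}\label{shift}
F_{t+\sigma}h=F_th^{2\sigma}.
\end{equation}

\begin{proposition}\label{wave}
There is an isometry $w^\rg:\ch_+^\rg\to\ch_0$ such that for all $f\in\ch_+$
\[
u^V(0,t)f^t=F_tf^\lf+w^\rg f^\rg+o(1),\qquad t\to+\infty .
\]
\end{proposition}
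\begin{proof}
By density we may take $f\in C_0^\infty(]0,+\infty[,\cc^2)$. If $f=f^\rg$, then
$\p_t(u^V(0,t)f^t)=\ii u^V(0,t)Vf^t$ is integrable by \eqref{pot}, and we call
$w^\rg f$ the limit of $u^V(0,t)f^t$.

Let now $f=f^\lf$ and $\phi(s,\cdot)=u^V(s,t)f^t$. Fix $y<-1$. For large $t$, the
light ray $x=\varepsilon_ty-s$ issued from $(0,\varepsilon_ty)$ hits the star at a
point $q=(s_*,z(s_*))$, where $s_*+z(s_*)=\varepsilon_ty$. By \eqref{star},
$a\e^{-2\kappa s_*}\sim\varepsilon_t|y|$ as $t\to+\infty$, hence
\[
2(t-s_*)\to\kappa^{-1}\ln|y|>0,\qquad \lambda(s_*)^2\sim\kappa\varepsilon_t|y| .
\]
The reflected ray joins $q$ to $(t,z(s_*)+t-s_*)$, where $\phi_1$ takes the value
$f_1(2(t-s_*)+\varepsilon_ty)$. This segment has bounded length and recedes to
$x=-\infty$, so Lemma~\ref{ray} gives
\[
\phi_1(q)\to f_1(\kappa^{-1}\ln|y|).
\]
On the incident ray we use $V\in L^1\cap L^2(\rr^-)$. Lemma~\ref{ray} and the
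boundary condition give
\[
\phi_2(0,\varepsilon_ty)=(\e^{\ii\theta}+o(1))\,\lambda(s_*)^{-1}\phi_1(q)+O(1).
\]
Multiply by $\varepsilon_t^{1/2}$. We find that the second component of
$\varphi_t=D_t^{-1}\phi(0,\cdot)$ converges pointwise on $]-\infty,-1[$ to
$(\Lambda f)_2$. Being bounded in $L^2$, it converges weakly there. Since
$\Lambda f$ is supported in this half-line and has no first component,
$(\Lambda f|\varphi_t)\to\|\Lambda f\|^2$. But $\|\varphi_t\|=\|f\|=\|\Lambda f\|$,
so $\varphi_t\to\Lambda f$ in norm.
\end{proof}

\subsection{The thermal covariance}
Let $\Pi=\one_{\rr^+}(b_0^V)$. Recall L\'evy's theorem: if the Fourier transforms of
finite positive measures $\mu_t$ on $\rr$ converge pointwise to that of a finite
measure $\mu$, then $\mu_t(X)\to\mu(X)$ for each interval $X$ whose endpoints are
not atoms of $\mu$.

\begin{proposition}\label{thermal}
Let $h\in\ch^\lf_\infty$. Then, as $t\to+\infty$:
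\begin{enumerate}
\item $\one_{[-N,N]}(b_0^V)F_th\to0$ for each $N$, and hence $F_th\to0$ weakly;
\item $(F_th|\Pi F_th)\to(h|(\one+\e^{-\beta b^0_\infty})^{-1}h)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may take $h\in C_0^\infty$, so that $\varphi=\Lambda h\in C_0^\infty$. The support
of $D_t\varphi$ shrinks to the point $0>z(0)$. Fix $\sigma\in\rr$. For large $t$,
finite propagation speed and the boundedness of $V$ give
\[
\e^{\ii\sigma\varepsilon_tb_0^V}F_th=\e^{\ii\sigma\varepsilon_tb_\infty^V}D_t\varphi
=\e^{\ii\sigma\varepsilon_tb_\infty^0}D_t\varphi+O(\varepsilon_t)
=D_t\e^{\ii\sigma b^0_\infty}\varphi+O(\varepsilon_t).
\]
By L\'evy's theorem, the spectral measure of $\varepsilon_tb_0^V$ in the vector $F_th$
converges to that of $b^0_\infty$ in $\varphi$, which has no atoms. This proves (1),
and shows that $(F_th|\Pi F_th)$ tends to
\[
(\varphi_2|\one_{\rr^+}(-\ii\p_y)\varphi_2)=\frac12\|h\|^2+\frac1{2\pi}\iint
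\frac{\Ima\big(\varphi_2(y)\overline{\varphi_2(y')}\big)}{y-y'}\,dy\,dy' .
\]
Here we used the kernel of the Hilbert transform; the integral converges
absolutely. Substitute $y=-\e^{\kappa x}$, $y'=-\e^{\kappa x'}$. The last term becomes
\[
-\frac\kappa{4\pi}\iint\frac{\Ima\big(h_1(x)\overline{h_1(x')}\big)}{\sinh(\kappa(x-x')/2)}\,dx\,dx'
=-\frac\kappa{4\pi}\int|\hat h_1(\xi)|^2\int\frac{\sin\xi x}{\sinh(\kappa x/2)}\,dx\,d\xi ,
\]
where $\hat h_1$ is the unitary Fourier transform. The inner integral equals
$\frac{2\pi}\kappa\tanh\frac{\pi\xi}\kappa$, and
$\frac12(1-\tanh\frac{\pi\xi}\kappa)=(1+\e^{\beta\xi})^{-1}$. Since $b^0_\infty$ acts
on $\hat h_1$ as multiplication by $-\xi$, we obtain (2).
\end{proof}

\section{Free quantum dynamics}\label{s3}
For a Hilbert space $\ck$, $\CAR(\ck)$ is the $C^*$-algebra generated by fields
$\psi(f)$, antilinear in $f\in\ck$, with $[\psi(f),\psi(g)]_+=0$ and
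$[\psi(f),\psi^*(g)]_+=(f|g)\one$. One has $\|\psi(f)\|=\|f\|$. We write
$\fA_\bullet=\CAR(\ch_\bullet)$ for each of the spaces above. The maps $u^V(s,t)$,
$u^V_\infty(s,t)$ and $f\mapsto f^t$ induce isomorphisms $\tau^V(s,t)$,
$\tau^V_\infty(s,t)$ and $\alpha^t$.

For $0\le c\le\one$, let $\omega_c$ be the gauge-invariant quasi-free state with
$\omega_c(\psi^*(f)\psi(g))=(g|cf)$. The \emph{vacuum} on $\fA_0$ is
$\omvac=\omega_\Pi$. Its \emph{folium} consists of the states given by density
matrices in its GNS representation. From now on $\omega$ is any state in this
folium.

\begin{lemma}\label{wick}
Let $G_t:\ck\to\ch_0$ be contractions such that $G_t\to0$ and $G_t^*\Pi G_t\to c$
weakly as $t\to+\infty$.
\begin{enumerate}
\item $[R,\psi(G_tf)]\to0$ for all even $R\in\fA_0$ and $f\in\ck$.
\item Let $\Theta_t:\CAR(\ck)\to\fA_0$ be linear contractions such that, on each
monomial,
$\Theta_t\big(\prod_i\psi^{(*)}(f_i)\big)=\prod_i\psi^{(*)}(G_tf_i)+o(1)$. Then
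\[
\omega(\Theta_t(B)Y)\to\omega_c(B)\,\omega(Y),\qquad B\in\CAR(\ck),\ Y\in\fA_0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $R$ is an even monomial, (1) follows from the anticommutation relations. The
general case follows by density.

The functional $\omega(\,\cdot\,Y)$ is a norm limit of linear combinations of
functionals $\omvac(X\cdot Z)$, with $X,Z$ monomials. For (2) it is therefore enough
to show that $\omvac(XB_tZ)\to\omega_c(B)\,\omvac(XZ)$, where
$B=\prod_i\psi^{(*)}(f_i)$ is normal ordered and $B_t=\prod_i\psi^{(*)}(G_tf_i)$.
Expand by Wick's theorem. A pairing which links $B_t$ to $X$ or $Z$ tends to $0$,
because $G_t\to0$ weakly. The other pairings occur only if $B$ has even degree,
and they add up to $\omvac(B_t)\,\omvac(XZ)$. Finally $\omvac(B_t)\to\omega_c(B)$,
because $G_t^*\Pi G_t\to c$ weakly.
\end{proof}

\section{Interacting quantum dynamics}\label{s4}
Fix an interval $J\Subset\,]z(0),+\infty[$ and an even element $I=I^*\in\fA_J$. Let
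$R(s,t)\in\fA_s$ be the even unitary given by the Dyson series for
\[
\p_tR(s,t)=-\ii R(s,t)\,\tau^V(s,t)(I),\qquad R(s,s)=\one .
\]
The \emph{interacting dynamics} is $\tint(s,t)=\Ad R(s,t)\circ\tau^V(s,t)$. By
uniqueness for this equation, $R(s,t)=R(s,t')\,\tau^V(s,t')(R(t',t))$, so that
$\tint(s,t')\tint(t',t)=\tint(s,t)$. Starting from $\tau^V_\infty$ we obtain in the
same way a dynamics $\tint_\infty(s,t)$ on $\fA_\infty$, which depends only on $t-s$.

\begin{lemma}\label{local}
Let $s\le t$.
\begin{enumerate}
\item If $u^V(\sigma,t)f$ vanishes on $J$ for all $\sigma\in[s,t]$, then
$\tint(s,t)\psi(f)=\psi(u^V(s,t)f)$. The same holds for $u^V_\infty$ and
$\tint_\infty$.
\item If $J\subset[-\rho,\rho]$ and $s\ge(t+\rho)/2$, then
$\tint(s,t)=\tint_\infty(s,t)$ on $\fA_{[-\rho,\rho]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Being even, $I$ commutes with $\psi(u^V(\sigma,t)f)$. Hence
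$\psi(u^V(s,t)f)$ commutes with all the $\tau^V(s,\sigma)(I)$, $\sigma\in[s,t]$, and
thus with $R(s,t)$.

(2) We have $-\rho-(t-s)\ge-s>z(s)$. By finite propagation speed,
$\tau^V(s,\sigma)=\tau^V_\infty(s,\sigma)$ on $\fA_{[-\rho,\rho]}$ for
$\sigma\in[s,t]$. This algebra contains $I$, so the two Dyson series agree too.
\end{proof}

\section{Hawking effect I}\label{s5}
\subsection{Left and right propagation}
\begin{proposition}\label{lr}
For $f\in\ch_+^\lf$ one has $\tint(0,t)\psi(f^t)=\psi(F_tf)+o(1)$. On $\fA_+^\rg$ the
limit $\gamma^{\rg,\mathrm{int}}=\slim_{t\to+\infty}\tint(0,t)\circ\alpha^t$ exists.
\end{proposition}
\begin{proof}
It suffices to treat the generators $\psi(f)$ with $\supp f\subset[0,\rho]$ for some
$\rho$. For $\sigma\le t$, the wave $u^V(\sigma,t)f^t$ is supported in
$x\le\rho-\sigma$. It misses $J$ if $\sigma\ge T:=\rho-z(0)$. By
Lemma~\ref{local}~(1) on $[T,t]$,
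\begin{equation}\label{inner}
\tint(0,t)\psi(f^t)=R(0,T)\,\psi(u^V(0,t)f^t)\,R(0,T)^*,\qquad t\ge T .
\end{equation}
We now insert Prop.~\ref{wave}. If $f=f^\rg$, the right hand side converges to
$\Ad R(0,T)(\psi(w^\rg f))$. If $f=f^\lf$, it equals $\psi(F_tf)+o(1)$, by
Prop.~\ref{thermal} and Lemma~\ref{wick}~(1).
\end{proof}

\subsection{The limit state}
Let $\omega^0_{\infty,\beta}$ be the quasi-free state with covariance
$(\one+\e^{-\beta b^0_\infty})^{-1}$. The limit state on $\fA_+$ is the graded tensor
product
$\omega_{\rm H,I}=\omega^0_{\infty,\beta}\hot(\omega\circ\gamma^{\rg,\mathrm{int}})$.
It is determined by
\[
\omega_{\rm H,I}(A_1A_2)=\omega^0_{\infty,\beta}(A_1)\,\omega(\gamma^{\rg,\mathrm{int}}(A_2)),
\qquad A_1\in\fA_+^\lf,\ A_2\in\fA_+^\rg,
\]
since such products span a dense subspace of $\fA_+$.

\subsection{Main result I}
\begin{theorem}\label{main1}
For every state $\omega$ in the folium of $\omvac$,
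\[
\lim_{t\to+\infty}\omega\circ\tint(0,t)\circ\alpha^t(A)=\omega_{\rm H,I}(A),\qquad A\in\fA_+ .
\]
\end{theorem}
\begin{proof}
Let $\Theta_t=\tint(0,t)\circ\alpha^t$ and $A=A_1A_2$ as above. By Prop.~\ref{lr},
$\Theta_t(A)=\Theta_t(A_1)\gamma^{\rg,\mathrm{int}}(A_2)+o(1)$. By
Props.~\ref{thermal} and \ref{lr}, Lemma~\ref{wick}~(2) applies with
$\ck=\ch^\lf_+$ and $G_t=F_t$, and it gives the result.
\end{proof}

\section{Hawking effect II}\label{s6}
\subsection{Left and right moving data}
Set $U(\sigma)=\e^{-\ii\sigma b^V_\infty}=u^V_\infty(0,\sigma)$. The limit state is
defined in terms of the following decomposition, which is proved in
Appendix~\ref{app}.

\begin{proposition}\label{scat}
The spectrum of $b^V_\infty$ is absolutely continuous. There are orthogonal
projections $P^\lf,P^\rg$ commuting with $b^V_\infty$, with $P^\lf+P^\rg=\one$, a
unitary $w^\lf:P^\lf\ch_\infty\to\ch^\lf_\infty$ intertwining $b^V_\infty$ and
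$b^0_\infty$, and dense subspaces $\cD^{\lf/\rg}\subset P^{\lf/\rg}\ch_\infty$ such
that, as $\sigma\to+\infty$:
\begin{enumerate}
\item if $f\in\cD^\lf$, then $w^\lf f\in C_0^\infty$ and
$U(\sigma)f=(w^\lf f)^\sigma+O(\sigma^{-\nu})$;
\item if $f\in\cD^{\lf/\rg}$, there is $\delta>0$ such that
\[
f_\sigma:=\one_{\{\mp x>\delta\sigma\}}U(\sigma)f=U(\sigma)f+O(\sigma^{-\nu}).
\]
\end{enumerate}
\end{proposition}
By (2), $P^{\lf/\rg}$ project on the data of negative/positive asymptotic velocity
under the backward evolution $U(\sigma)$. They are therefore the projections used
in the proofs of \cite[Sect.~6]{BG}.

\subsection{The wave morphism}
\begin{lemma}\label{steps}
Let $f\in\cD^\lf$ or $f\in\cD^\rg$. Then, as $\sigma\to+\infty$ and uniformly in
$t\ge\sigma$,
\[
\tint_\infty(0,t-\sigma)\psi(f_\sigma)=\psi(f_t)+O(\sigma^{-\nu}).
\]
If $f\in\cD^\rg$, the same holds with $\tint$ in place of $\tint_\infty$.
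\end{lemma}
\begin{proof}
Write $\tau$ for the dynamics in question, and let
$\sigma\le\sigma'\le\min((1+\delta/2)\sigma,t)$. During a time $\sigma'-\sigma$, the
wave issued from $f_\sigma$ stays in $\{\mp x\ge\delta\sigma/2\}$. For large $\sigma$
it misses $J$, and if $f\in\cD^\rg$ it also misses the star. By
Lemma~\ref{local}~(1) and Prop.~\ref{scat}~(2),
\[
\tau(t-\sigma',t-\sigma)\psi(f_\sigma)=\psi(U(\sigma'-\sigma)f_\sigma)
=\psi(f_{\sigma'})+O(\sigma^{-\nu}).
\]
Hence $Y(\sigma)=\tau(0,t-\sigma)\psi(f_\sigma)$ satisfies
$Y(\sigma)-Y(\sigma')=O(\sigma^{-\nu})$. We sum along
$\sigma_k=\min((1+\delta/2)^k\sigma,t)$ until $t$ is reached. The errors are bounded
by a geometric series, and $Y(t)=\psi(f_t)$.
\end{proof}

\begin{corollary}
The automorphisms $\gamma_t=\tint_\infty(t,0)\circ\tau^V_\infty(0,t)$ converge
strongly as $t\to+\infty$ to an isometric $*$-morphism $\gint$ of $\fA_\infty$.
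\end{corollary}
\begin{proof}
Apply $\tint_\infty(t,0)$ to the estimate of Lemma~\ref{steps}. We obtain
$\gamma_\sigma\psi(f)-\gamma_t\psi(f)=O(\sigma^{-\nu})$ for $t\ge\sigma$ and
$f\in\cD^\lf\cup\cD^\rg$. These fields generate $\fA_\infty$.
\end{proof}

\subsection{Left and right propagation}
Let $E_t:\fA_\infty\to\fA_t$ be the conditional expectation given, in the Fock
representation over $\ch_\infty$, by compression to the Fock space over $\ch_t$. We
only use that $E_t$ is a linear contraction equal to the identity on $\fA_t$. It
follows that $E_tA\to A$ for all $A\in\fA_\infty$. We set
\begin{equation}\label{defG}
\Theta_t=\tint(0,t)\circ E_t\circ\gint,\qquad
G_t=F_{t/2}\,w^\lf P^\lf+\one_{\{x>0\}}U(t)P^\rg .
\end{equation}
The two terms of $G_t$ are supported in $x<0$ and $x>0$ respectively, so
$G_t:\ch_\infty\to\ch_0$ is a contraction.

\begin{proposition}\label{lr2}
For all $f\in\ch_\infty$ one has $\Theta_t\psi(f)=\psi(G_tf)+o(1)$.
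\end{proposition}
\begin{proof}
We may assume that $f\in\cD^\lf$ or $f\in\cD^\rg$. Let $A=\gint\psi(f)$,
$h=w^\lf P^\lf f$ and $\eta>0$. Choose $\rho$ so large that $]-\rho,\rho[$ contains $J$
and $\supp h$, and that $A$ is within $\eta$ of an element of $\fA_{[-\rho,\rho]}$.
For $t\ge\rho$ put $s=(t+\rho)/2$ and $\sigma=t-s=s-\rho$. By Lemma~\ref{local}~(2)
and the definition of $\gint$,
\[
\|\tint(s,t)E_tA-\tint_\infty(s,t)A\|\le2\eta,\qquad
\tint_\infty(s,t)A=\psi(U(\sigma)f)+o(1).
\]
It remains to evolve from time $s$ to time $0$.

If $f\in\cD^\lf$, we replace $U(\sigma)f$ by $h^\sigma=(h^{-\rho})^s$, where
$h^{-\rho}\in\ch_+^\lf$. By Prop.~\ref{lr} and \eqref{shift},
\[
\tint(0,s)\psi(h^\sigma)=\psi(F_sh^{-\rho})+o(1)=\psi(F_{t/2}h)+o(1).
\]
If $f\in\cD^\rg$, we replace $U(\sigma)f$ by $f_\sigma$. By Lemma~\ref{steps},
\[
\tint(0,s)\psi(f_\sigma)=\psi(f_t)+o(1)=\psi(G_tf)+o(1).
\]
In both cases $\limsup_t\|\Theta_t\psi(f)-\psi(G_tf)\|\le2\eta$, and $\eta$ is
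arbitrary.
\end{proof}

\subsection{The limit state}
Let
\[
c_{\rm H}=P^\lf(\one+\e^{-\beta b^V_\infty})^{-1}+P^\rg\one_{\rr^+}(b^V_\infty).
\]
The state $\omega_{c_{\rm H}}$ is the graded product of the thermal state on
$\CAR(P^\lf\ch_\infty)$ and the vacuum on $\CAR(P^\rg\ch_\infty)$. We set
$\omega_{\rm H,II}=\omega_{c_{\rm H}}\circ(\gint)^{-1}$ on $\gint\fA_\infty$.

\subsection{Main result II}
\begin{theorem}\label{main2}
For every state $\omega$ in the folium of $\omvac$,
\[
\lim_{t\to+\infty}\omega\circ\tint(0,t)\circ E_t(A)=\omega_{\rm H,II}(A),\qquad A\in\gint\fA_\infty .
\]
In particular, if $\gint\fA_\infty=\fA_\infty$, then
$\omega\circ\tint(0,t)(A)\to\omega_{\rm H,II}(A)$ for all $A\in\fA_X$, $X\Subset\rr$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{wick}~(2) to \eqref{defG}, with $Y=\one$. Since $E_t$ tends
strongly to the identity, $\Theta_t$ respects products and adjoints up to $o(1)$.
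So Prop.~\ref{lr2} gives the hypothesis on monomials. By Props.~\ref{thermal}~(1)
and \ref{scat}~(2), $G_t\to0$ weakly. It remains to show that
$G_t^*\Pi G_t\to c_{\rm H}$ weakly.

Let $g\in\cD^\lf$ and $f\in\cD^\rg$. Prop.~\ref{thermal}~(2) and the intertwining
property of $w^\lf$ give $(G_tg|\Pi G_tg)\to(g|c_{\rm H}g)$. Next,
$G_tf=f_t+o(1)$. For fixed $\sigma$ and large $t$, finite propagation speed gives
\[
(f_t|\e^{\ii\sigma b_0^V}f_t)=(f_t|\e^{\ii\sigma b^V_\infty}f_t)
=(f|\e^{\ii\sigma b^V_\infty}f)+o(1).
\]
By L\'evy's theorem, the spectral measure of $b_0^V$ in $f_t$ converges to that of
$b^V_\infty$ in $f$, which has no atoms. Hence $(G_tf|\Pi G_tf)\to(f|c_{\rm H}f)$.
Finally, for the cross term,
\[
|(G_tg|\Pi f_t)|\le\|\one_{[-N,N]}(b_0^V)G_tg\|\,\|f\|
+\|g\|\,\|\one_{\rr\setminus[-N,N]}(b_0^V)f_t\| .
\]
As $t\to+\infty$, the first term tends to $0$ by Prop.~\ref{thermal}~(1). The
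second tends to $\|g\|\,\|\one_{\rr\setminus[-N,N]}(b^V_\infty)f\|$, which is
arbitrarily small for large $N$. This proves the first statement. The second one
follows, since $E_tA=A$ for $A\in\fA_X$ and large $t$.
\end{proof}

\section{Hawking effect III}\label{s7}
\subsection{Definition of the interacting dynamics}
In this section $J\Subset\,]0,+\infty[$, and $\tau^V$ is perturbed by the
time-dependent interaction $\one_{[T-1,T]}(t)\alpha^t(I)$, where $T\ge1$. For a
continuous selfadjoint function $H$ on $[-1,0]$, let $\cR[H]$ be the value at $0$ of
the solution of $\dot R=-\ii RH$, $R(-1)=\one$. Differentiating $R_1R_2^*$ for two
such solutions, we get
\begin{equation}\label{lip}
\|\cR[H_1]-\cR[H_2]\|\le\int_{-1}^0\|H_1(\sigma)-H_2(\sigma)\|\,d\sigma .
\end{equation}
Put $\Phi_t=\tau^V(0,t)\circ\alpha^t:\fA_+\to\fA_0$. The construction of
Sect.~\ref{s4} now gives the evolution
\[
\tilde\tau_T^{V,\mathrm{int}}(0,T)=\Ad\cR[\Phi_{T+\cdot}(I)]\circ\tau^V(0,T).
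\]

\subsection{The limit state}
Let $\hat\tau(s,t)$ be the dynamics induced by $f\mapsto(f^\lf)^{2(t-s)}+f^\rg$, and
let $\hat\tau^{\mathrm{int}}(s,t)$ be its perturbation by $I$. These are the
effective dynamics $\hat\tau^0_\infty$ and $\hat\tau^{0,\mathrm{int}}_\infty$ of
\cite{BG}. Since $\hat\tau(s,t)$ maps $\fA_+$ into itself only for $t\le s$, they
have to be regarded as acting on $\hat\fA=\CAR(\ch_\infty^\lf\oplus\ch_+^\rg)$.

Let $\gamma^\rg$ be the morphism induced by $w^\rg$. The state
$\omega^{\rm free}_{\rm H}=\omega^0_{\infty,\beta}\hot(\omega\circ\gamma^\rg)$ is defined
on $\hat\fA$. It is invariant under $\hat\tau$, because $\omega^0_{\infty,\beta}$ is
translation invariant.

\subsection{Main result III}
\begin{theorem}\label{main3}
For every state $\omega$ in the folium of $\omvac$,
\[
\lim_{T\to+\infty}\omega\circ\tilde\tau_T^{V,\mathrm{int}}(0,T)\circ\alpha^T(A)
=\omega^{\rm free}_{\rm H}\circ\hat\tau^{\mathrm{int}}(-1,0)(A),\qquad A\in\fA_+ .
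\]
\end{theorem}
\begin{proof}
Let $W=\cR[\hat\tau(0,\cdot)(I)]\in\fA_+$, so that
$\hat\tau^{\mathrm{int}}(-1,0)=\hat\tau(-1,0)\circ\Ad W$. For $\sigma\in[-1,0]$,
Prop.~\ref{wave} and \eqref{shift} show that
$\Phi_{T+\sigma}-\Phi_T\circ\hat\tau(0,\sigma)\to0$ on each field, hence strongly on
$\fA_+$. By \eqref{lip} and dominated convergence,
$\cR[\Phi_{T+\cdot}(I)]=\Phi_T(W)+o(1)$. Therefore
\[
\tilde\tau_T^{V,\mathrm{int}}(0,T)\circ\alpha^T(A)=\Phi_T(WAW^*)+o(1).
\]
By Thm.~\ref{main1} with $I=0$, the limit is $\omega^{\rm free}_{\rm H}(WAW^*)$. We
conclude by the invariance of $\omega^{\rm free}_{\rm H}$ under $\hat\tau(-1,0)$.
\end{proof}

\appendix
\section{}\label{app}
We prove Prop.~\ref{scat} by standard methods. Write $b=b^V_\infty$,
$b^\lf=b^0_\infty$, $b^\rg=b^0_\infty-m\Gamma$, and let $\#$ stand for $\lf$ or $\rg$.

\subsection{Absolute continuity}
We use the positive commutator argument of Putnam and Kato. Let
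\[
p(x)=\exp\Big(-\int_{-\infty}^x\big(2|V(y)|+\langle y\rangle^{-2}\big)dy\Big),\qquad
q=p^{1/2}\langle x\rangle^{-1}>0 .
\]
Then $\ii[pL,b]=p'-\ii p[L,V]\le-q^2$. Integrating the derivative of
$(\e^{\ii sb}f|pL\e^{\ii sb}f)$ gives $\int_\rr\|q\e^{\ii sb}f\|^2ds\le2\|f\|^2$. For
$f$ in the dense subspace $q\ch_\infty$, the function $s\mapsto(f|\e^{\ii sb}f)$ is thus
square integrable, so the spectral measure of $f$ has a density.

\subsection{Wave operators}
Let $\ck^\lf=\ch^\lf_\infty$. On this space $\e^{-\ii\sigma b^\lf}h=h^\sigma$, and on
its orthogonal complement $\e^{-\ii\sigma b^\lf}h=h^{-\sigma}$. The symbol of $b^\rg$
has the eigenvalues $E(\xi)=\pm(\xi^2+m^2)^{1/2}$, with smooth eigenprojections. Let
$\ck^\rg$ be the subspace of the modes with $E'(\xi)>0$. Call $h$ \emph{regular} if
$h\in C_0^\infty$ when $\#=\lf$, and if $\hat h\in C_0^\infty(\rr\setminus\{0\})$ when
$\#=\rg$. For regular $h\in\ck^{\lf/\rg}$ there is $\delta>0$ such that
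\begin{equation}\label{nsp}
\one_{\{\mp x\le\delta\sigma\}}\e^{-\ii\sigma b^{\lf/\rg}}h=O(\sigma^{-\infty}).
\end{equation}
This is obvious for $\lf$, and follows by non-stationary phase for $\rg$. For regular
$h\perp\ck^\#$ the same holds with $x$ replaced by $-x$.

By \eqref{pot} and \eqref{nsp},
$(b-b^\#)\e^{-\ii\sigma b^\#}h=O(\sigma^{-1-\nu})$ for regular $h\in\ck^\#$.
Integrating, we see that
$\Omega^\#=\slim_{\sigma\to+\infty}\e^{\ii\sigma b}\e^{-\ii\sigma b^\#}$ exists on
$\ck^\#$, and that for such $h$
\[
U(\sigma)\Omega^\#h=\e^{-\ii\sigma b^\#}h+O(\sigma^{-\nu}).
\]
The $\Omega^\#$ are isometries intertwining $b^\#$ and $b$, and their ranges are
orthogonal by \eqref{nsp}. Let $P^\#$ be the projection on the range of $\Omega^\#$,
let $\cD^\#$ be the image of the regular vectors, and let $w^\lf=(\Omega^\lf)^{-1}$. Only
the identity $P^\lf+P^\rg=\one$ remains to be proved.

\subsection{Completeness}
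We use Pearson's theorem \cite[Thm.~XI.7]{RS}: if $b_1,b_2$ are selfadjoint, $Z$ is
bounded and the form $b_1Z-Zb_2$ is given by a trace class operator, then
$\e^{\ii\sigma b_1}Z\e^{-\ii\sigma b_2}$ converges strongly as $\sigma\to+\infty$ on the
absolutely continuous subspace of $b_2$.

Let $j^\lf+j^\rg=1$ be smooth, with $j^\rg=0$ near $-\infty$ and $j^\rg=1$ near
$+\infty$. Then $b^\#j^\#-j^\#b$ is the multiplication by a function
$Q=O(\langle x\rangle^{-1-\nu})$. Multiplication by $\langle x\rangle^{-(1+\nu)/2}$ is
Hilbert--Schmidt from $H^1(\rr)$ to $L^2(\rr)$, so $K=(b^\#+\ii)^{-1}Q(b+\ii)^{-1}$ is
trace class. The operator
\[
Z=(b^\#+\ii)^{-1}j^\#(b+\ii)^{-1}=j^\#(b+\ii)^{-2}-K(b+\ii)^{-1}
\]
satisfies $b^\#Z-Zb=K$, so Pearson's theorem applies to it. Now $KU(\sigma)\to0$
strongly and $(b+\ii)^{-2}$ has dense range. Hence
$S^\#=\slim_{\sigma\to+\infty}\e^{\ii\sigma b^\#}j^\#U(\sigma)$ exists. By
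\eqref{nsp} and its mirror image, $(S^\#)^*$ equals $\Omega^\#$ on $\ck^\#$ and
vanishes on $(\ck^\#)^\perp$.

If $P^\lf f=P^\rg f=0$, it follows that $S^\lf f=S^\rg f=0$. Then
\[
\|f\|\le\|j^\lf U(\sigma)f\|+\|j^\rg U(\sigma)f\|\to0,
\]
so $f=0$. This completes the proof of Prop.~\ref{scat}. \qed

\end{document}
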